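\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bo}{{\mathbf 1}}
\newcommand{\AS}{{\mathcal A}_n^{S}}
\newcommand{\AH}{\widehat{\mathcal A}_n}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Super-Apollonian Group in All Dimensions:\\[3pt]
Arithmeticity and Congruence Level}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[\baselineskip]
{\bf ABSTRACT}
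\end{center}

The super-Apollonian group $\AS$ is generated by $2n+4$ reflections acting on
configurations of $n+2$ mutually tangent spheres in $\RR^n$. Graham, Lagarias,
Mallows, Wilks and Yan proved that for $n=2$ it is a hyperbolic Coxeter group, of
finite index in the integral automorphism group of the Descartes quadratic form
$Q_{D,2}$. They left open whether it is a hyperbolic Coxeter group in every dimension.

We determine the group for all $n$. It always has finite index in
$Aut(Q_{D,n},\ZZ[\frac{2}{n-1}])$, and so is finitely presented. It is a Coxeter
group only for $n=2$ and $n=3$. For $n\ge 4$ it is not even commensurable with a
Coxeter group, and its nontrivial normal subgroups all have finite index. In these
dimensions we characterize its elements by a spinor norm condition and a congruence.
We compute the exact level of this congruence, which always divides $24$.

\section{Introduction}

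A {\em Descartes configuration} in $\RR^n$ is a family of $n+2$ mutually tangent
spheres with distinct points of tangency. There are two simple ways to pass from one
such configuration to another. One may exchange a sphere for the second sphere tangent to
the remaining $n+1$, or one may invert the whole configuration in one of its members.
Both operations act linearly on the curvatures, and both preserve the Descartes form
$$
Q_{D,n}(x)=x_1^2+\cdots+x_{n+2}^2-\frac1n(x_1+\cdots+x_{n+2})^2 .
$$
The exchanges generate the Apollonian group and the inversions generate the dual
Apollonian group. Together they generate the {\em super-Apollonian group} $\AS$.

This last group was introduced by Graham, Lagarias, Mallows, Wilks and Yan. For $n=2$ they
gave a presentation of it as a hyperbolic Coxeter group \cite[Theorem 6.1]{G1},
and showed that it has index $48$ in $Aut(Q_{D,2},\ZZ)$ \cite[Theorem 7.1]{G2}.
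In \cite{G3} they proved that the Apollonian group is a Coxeter group in every
dimension. They suggested that $\AS$ may likewise always be a hyperbolic Coxeter
group, and left this as an open question \cite[\S2]{G3}. They also observed that for
$n\ge4$ the group $\AS$ is not discrete, but becomes discrete once $p$-adic factors are
adjoined for the primes $p$ dividing $n-1$.

In this paper we identify $\AS$ in every dimension. The finite index property turns
out to hold for all $n$, and it forces the Coxeter property to fail for all $n\ge4$.
The argument has four steps.

(1) Up to permutations of the spheres, $\AS$ contains a group of M\"obius transformations
of a line, generated by $s\mapsto -s$, $s\mapsto 1-s$ and $s\mapsto 1/(\kappa s)$, where
$\kappa=2+\frac{2}{n-1}$.

(2) For these values of $\kappa$, two reflections in this group have an unexpected common
fixed point. This produces all translations by elements of $\ZZ[\frac2{n-1}]$.

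(3) These translations produce dilations of $\RR^n$, and dilations with different centers
produce translations in all directions. A theorem of Venkataramana then gives finite index.

(4) The congruence subgroup property reduces the exact description of $\AS$ to a
computation at each prime. Only $2$ and $3$ contribute to the level.

Later work on higher-dimensional Apollonian structures, such as that of Baragar \cite{Ba}
and of Kontorovich and Nakamura \cite{KN}, concerns discrete groups of hyperbolic
isometries. So does the recent classification of superintegral polyhedra in \cite{ADFKW}.
These results do not apply to $\AS$ when $n\ge4$, and we know of no earlier determination of
$\AS$ in any such dimension. The case $n=3$ is a routine application of the
theory of Coxeter polyhedra, and is included for completeness.

The group in step (1) is a finite extension of a group generated by two parabolic
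elements, of the kind studied by Lyndon and Ullman \cite{LU}. For rational parameters in
$(0,4)$ such groups are conjectured to be non-free, see Kim and Koberda \cite{KK}.
Nyberg-Brodda \cite{NB} conjectures that they are congruence subgroups of $SL(2,\ZZ[1/p])$
when the denominator is a prime $p$. Smilga \cite{Sm} proved non-freeness for the parameters
$2+1/k$, and his relation suggested the identity on which step (2) rests. The method of
proving arithmeticity by exhibiting enough unipotent elements is well established, see
for example Singh and Venkataramana \cite{SV}. The modulus $24$ is familiar from
Fuchs's work \cite{Fu} on the congruence quotients of the planar Apollonian group.

\section{Summary of Results}

Let $R=\ZZ[\frac2{n-1}]$, which is the ring generated by the matrix entries of $\AS$.
We prove the following.

\medskip
(R1) [Arithmeticity] For every $n\ge2$ the group $\AS$ has finite index in
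$Aut(Q_{D,n},R)$ (Theorem \ref{index}).

\medskip
(R2) [Presentations] The group $\AS$ is finitely presented for every $n\ge2$. It is
isomorphic to a Coxeter group if and only if $n\le3$ (Theorem \ref{cox}).

\medskip
(R3) [Exact level] For $n\ge4$ the group $\AS$ contains the group $\Gamma_n(\ell)$ of
isometries of level $\ell$ and trivial spinor norm if and only if $\ell$ is a multiple of
$\ell_n=a_nb_n$, where
\begin{equation}\label{level}
a_n=\begin{cases}8& n\text{ even},\\ \gcd\bigl(8,\frac{n+1}2\bigr)& n\text{ odd},\end{cases}
\qquad
b_n=\begin{cases}1& n\equiv1\pmod 3,\\ 3&\text{otherwise}\end{cases}
\end{equation}
(Theorem \ref{cong}). This gives a necessary and sufficient condition for a matrix to
belong to $\AS$ (Corollary \ref{member}).

\medskip
In \S3 we define the groups, an invariant lattice, and the translations and dilations
used later. In \S4 we carry out steps (1) and (2), which are elementary. In \S5 we state
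the theorems on $S$-arithmetic groups that we need, and prove (R1) and (R2). In \S6 we
prove (R3), using a lemma on $p$-adic orthogonal groups established in Appendix A.
For $n\ge4$ we do not exhibit a finite set of defining relations, and we do not evaluate
the index in (R1).

\section{The Descartes Form and its Automorphisms}

\subsection{The super-Apollonian group}

Throughout the paper we set
$$
N=n+2,\qquad m=n-1,\qquad \kappa=\frac{2n}{m}=2+\frac2m .
$$
Let $d=m$ if $m$ is odd and $d=m/2$ if $m$ is even. Then $R=\ZZ[1/d]$, and $d>1$ exactly
when $n\ge4$.

Let $V=\QQ^N$ have standard basis $e_1,\dots,e_N$. Put $\bo=\sum e_i$ and
$\sigma(x)=\sum x_i$. The Descartes form gives
$$
B(x,y)=\sum_i x_iy_i-\frac1n\sigma(x)\sigma(y),\qquad q(x)=\tfrac12B(x,x),
$$
of signature $(n+1,1)$. We write $Aut(Q_{D,n},R)=O(V)\cap GL(N,R)$.
The reflection in a vector $a$ with $q(a)\ne0$ is $r_a(x)=x-B(x,a)a/q(a)$.
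The {\em spinor norm} $\theta$ is the homomorphism from $O(V)$ to
$\QQ^\times/(\QQ^\times)^2$ with $\theta(r_a)=q(a)$. It is defined in the same way over $\QQ_p$.

Put $u_i=\bo-2e_i$. Then
\begin{equation}\label{products}
B(x,e_i)=x_i-\frac{\sigma(x)}n,\quad B(x,u_i)=-2x_i,\quad q(e_i)=\frac1\kappa,\quad q(u_i)=1 .
\end{equation}

\begin{defi}{\rm (\cite{G1,G3})
The {\em super-Apollonian group} $\AS$ is generated by $\bS_i=r_{e_i}$ and
$\bS_i^\perp=r_{u_i}$ for $1\le i\le N$. Explicitly, $\bS_i$ replaces $x_i$ by
$-x_i+\frac2m\sum_{j\ne i}x_j$ and fixes the other coordinates, while $\bS_i^\perp$ replaces
$x_i$ by $-x_i$ and every other $x_j$ by $x_j+2x_i$.}
\end{defi}

The permutation matrices normalize $\AS$. We write $\bP_{ij}$ for a transposition, and $\AH$
for the group generated by $\AS$ and the permutation matrices. It contains $\AS$ with index at
most $N!$. Since $\bP_{ij}=r_{e_i-e_j}$, the group $\AH$ is generated by reflections in vectors
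with $q>0$. It therefore preserves each of the two components of the real cone $\{q<0\}$.

\subsection{An invariant lattice}

Let
$$
L=\{x\in\ZZ^N:\ \sigma(x)\equiv0\pmod n\},
$$
and let $L^*$ be its dual with respect to $B$. Subscripts $R$ and $p$ on a lattice denote tensor
products with $R$ and $\ZZ_p$. For $i\neq j$ the vector $f_{ij}=\bo-e_i-e_j\in L$ is
isotropic, and $B(x,f_{ij})=-x_i-x_j$. We fix the notation
$$
v=f_{12},\qquad w=f_{13},\qquad u=u_1 .
$$
Since $B(v,w)=-1$, we have $L=\ZZ v\oplus\ZZ w\oplus K$ with $K=L\cap v^\perp\cap w^\perp$.
The vector $u$ lies in $K$. The transposition $\bP_{23}$ fixes $u$ and exchanges $v$ and $w$.

\begin{lemma}\label{lattice}
(1) The lattice $L$ is even and is spanned by the $f_{ij}$. The sublattice $L\cap v^\perp$ is
spanned by $v$, $u$ and the $e_j-e_3$ with $j\ge4$.

(2) The group $L^*/L$ has order $2n$. For any $i,j$ it is generated by $e_i$, of order $n$,
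and $u_j/2$, of order $2$.

(3) The group $\AS$ preserves $L_R$. On $L_R^*/L_R$ each $\bS_i^\perp$ acts as $+1$ and each
$\bS_i$ acts as $-1$.
\end{lemma}

\paragraph{Proof.}
(1) If $x\in L$ has $\sigma(x)=nk$, then $B(x,x)\equiv nk-nk^2\equiv0\pmod2$. Differences of the
$f_{ij}$ give all the $e_j-e_k$, and $\sigma(f_{ij})=n$, so the $f_{ij}$ span $L$. A vector of
$L\cap v^\perp$ has $x_1+x_2=0$. Subtracting multiples of $u$ and then of $v$, we
reach $x_1=x_2=\sigma(x)=0$.

(2) The form $B$ has determinant $-2/n$ on $\ZZ^N$, hence $-2n$ on $L$. By (\ref{products}),
$L^*$ contains $\ZZ^N$ and $u_j/2$. Now $\ZZ^N/L$ is cyclic of order $n$ with generator $e_i$,
while $u_j\in L$ and $u_j/2\notin\ZZ^N$.

(3) The claims for $\bS_i^\perp$ hold because $u_i\in L$ and $q(u_i)=1$. For $x\in L_R$ we have
\begin{equation}\label{Sminus}
\bS_ix-x=-\tfrac2mB(x,e_i)\,ne_i\in L_R .
\end{equation}
Finally $\bS_i$ negates $e_i$ and fixes $u_j/2$ for $j\ne i$. \bsq

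\subsection{Translations and dilations}

The formulas in this subsection hold over any field containing $\QQ$. For $z$ isotropic and
$a\in z^\perp$, the {\em Eichler transformation} is
$$
E(z,a)x=x+B(x,z)a-B(x,a)z-q(a)B(x,z)z .
$$
It is an isometry of determinant $1$ and trivial spinor norm. It depends only on $a$ modulo $z$,
and $E(z,a)E(z,b)=E(z,a+b)$. Let $\delta(\lambda)$ be the isometry with $v\mapsto\lambda v$ and
$w\mapsto\lambda^{-1}w$ that is the identity on $K$. If $v$ is regarded as the point at infinity
of $\RR^n$, then $E(v,a)$ is a translation and $\delta(\lambda)$ is a dilation centered at $w$.
We have $\delta(\lambda)=r_{\lambda v-w}\,r_{v-w}$, and
\begin{equation}\label{delta}
\theta(\delta(\lambda))=\lambda,\qquad \delta(\lambda)E(v,a)\delta(\lambda)^{-1}=E(v,\lambda a).
\end{equation}
For $a,k$ in the span of $K$, and scalars $\xi,\eta$,
\begin{equation}\label{action}
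E(v,a)(\xi v+\eta w+k)=\bigl(\xi+\eta q(a)-B(k,a)\bigr)v+\eta w+(k-\eta a).
\end{equation}
The same formula holds with $v$ and $w$ exchanged. When $q(a)\ne0$ it follows that
\begin{equation}\label{weyl}
\omega(a):=E(v,a)\,E(w,-a/q(a))\,E(v,a)
\end{equation}
sends $v\mapsto w/q(a)$ and $w\mapsto q(a)v$, and acts on the span of $K$ as $r_a$.

Write $X(t)=\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$ and
$Y(t)=\left[\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right]$. Multiplying out gives
\begin{equation}\label{diag}
X\Bigl(\frac{\mu-1}2\Bigr)\,Y(2)\,X\Bigl(\frac{1-\mu}{2\mu}\Bigr)\,Y(-2\mu)
=\begin{bmatrix}\mu&0\\0&\mu^{-1}\end{bmatrix}.
\end{equation}
In the Clifford algebra of $q$, the elements $uv$ and $uw$ have square $0$ and anticommutator $1$.
They therefore generate a $2\times2$ matrix algebra. This gives a homomorphism
\begin{equation}\label{phi}
\varphi:SL(2)\to Spin(V),\qquad \varphi(X(t))=1+t\,uv,\quad \varphi(Y(t))=1+t\,uw,
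\end{equation}
with $\varphi(-\bI)=-1$. The images of $X(t)$ and $Y(t)$ in $SO(V)$ are $E(v,tu)$ and $E(w,tu)$.
The image of ${\rm diag}(\mu,\mu^{-1})$ is thus $\omega(\mu u)\omega(u)^{-1}=\delta(\mu^2)$.

The next lemma passes from translations in one direction to translations in the others.
We will use it both globally and locally.

\begin{lemma}\label{spread}
Let $\mathcal O$ be $R$ or $\ZZ_p$. Let $H$ be a group of isometries of $L\otimes\mathcal O$ that
is normalized by the permutation matrices and contains $E(v,tu)$ for all $t\in2\mathcal O$. Then
for every unit $\mu\in1+4\mathcal O$ the group $H$ contains $\delta(\mu^2)$ and
$E\bigl(v,(1-\mu^2)(e_j-e_3)\bigr)$ for $4\le j\le N$.
\end{lemma}

\paragraph{Proof.}
Conjugation by $\bP_{23}$ gives $E(w,tu)\in H$ for $t\in2\mathcal O$. Hence $\delta(\mu^2)\in H$
by (\ref{diag}). Put $a=e_j-e_3$. Both $\bP_{3j}$ and $E(v,a)$ fix $v$ and send $w$ to $f_{1j}$,
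so they conjugate $\delta(\mu^2)$ to the same isometry. Thus $H$ contains
$$
E(v,a)\,\delta(\mu^2)\,E(v,-a)\,\delta(\mu^2)^{-1}=E\bigl(v,(1-\mu^2)a\bigr),
$$
by (\ref{delta}). \bsq

\section{Translations in the Super-Apollonian Group}

In this section $n\ge4$. We begin with a group acting on the projective line.

\begin{prop}\label{line}
The subgroup $H$ of $PGL(2,\QQ)$ generated by
$$
s\mapsto-s,\qquad s\mapsto1-s,\qquad \iota:s\mapsto\frac1{\kappa s}
$$
contains the translation $\tau_r:s\mapsto s+r$ for every $r\in R$.
\end{prop}

\paragraph{Proof.}
Let $\Lambda=\{r\in\QQ:\tau_r\in H\}$, an additive group containing $\ZZ$. The reflection
$\rho_r(s)=r-s$ lies in $H$ if and only if $r\in\Lambda$. For $r\in\Lambda$ the group $H$ also contains
$$
c_r=\iota\tau_r\iota:\ s\mapsto\frac{s}{1+\kappa rs}.
$$
Since $1-\kappa/2=-1/m$, for $r\neq0$ we have the key identity
\begin{equation}\label{key}
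c_r\Bigl(-\frac1{2r}\Bigr)=\frac m{2r}.
\end{equation}

\paragraph{Case 1.} {\em $m=2d$ is even.}

We show by induction on $j\ge0$ that $d^{-j}\in\Lambda$. Suppose $r=d^{-j}\in\Lambda$. Since $1/r$
is an integer, $H$ contains $\rho_{-1/r}$ and $g=\iota\,\tau_{-d/r}\,c_r$. The fixed points of
$\rho_{-1/r}$ are $-1/(2r)$ and $\infty$. Using (\ref{key}) and $\kappa d=n$, we get
$$
g\Bigl(-\frac1{2r}\Bigr)=\iota(0)=\infty,\qquad
g(\infty)=\iota\Bigl(\frac1{\kappa r}-\frac dr\Bigr)=\frac r{1-n}=-\frac r{2d}.
$$
So $g\rho_{-1/r}g^{-1}$ is the involution fixing $\infty$ and $-r/(2d)$, which is $\rho_{-r/d}$.
Therefore $r/d\in\Lambda$. This completes the induction, and $R\subset\Lambda$.

\paragraph{Case 2.} {\em $m=d$ is odd.}

Now $n$ is even, so $h=\tau_{-n/2}\,c_1$ lies in $H$. By (\ref{key}) it fixes $-1/2$.
We pass to the coordinate $\zeta=1/(2s+1)$. From
$$
2h(s)+1=-\frac{m(2s+1)}{1+\kappa s},\qquad 1+\kappa s=\frac nm(2s+1)-\frac1m,
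$$
we find that in this coordinate
$$
h:\zeta\mapsto\frac{\zeta-n}{m^2},\qquad \rho_{-1}:\zeta\mapsto-\zeta,\qquad
\tau_1:\zeta\mapsto\frac{\zeta}{1+2\zeta}.
$$
Hence $h^{-1}\rho_{-1}h\rho_{-1}$ is the map $\zeta\mapsto\zeta+2n$. Its conjugates by powers of $h$
generate all the maps $\zeta\mapsto\zeta+t$ with $t\in2nR$. In the coordinate $\zeta$, then, $H$
contains $X(t)$ for $t\in2nR$ and $Y(t)$ for $t\in2\ZZ$.

Take $\mu=m^4$ in (\ref{diag}). We have
$$
\frac{\mu-1}2=\frac{n(n-2)(m^2+1)}2\in2n\ZZ ,
$$
so all four factors belong to $H$. Thus $H$ contains $\zeta\mapsto m^8\zeta$. In the coordinate $s$
this is an affine map of slope $m^{-8}$. Conjugating by it shows that $\Lambda$ is stable under
multiplication by $m^{-8}$, and again $R\subset\Lambda$. \bsq

\begin{theorem}\label{trans}
For $n\ge4$ the group $\AH$ contains $E(v,ru)$ for every $r\in R$.
\end{theorem}

\paragraph{Proof.}
Let $W$ be the span of $e_1,e_2,\bo$. Its orthogonal complement $\{x_1=x_2=\sigma(x)=0\}$ is
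positive definite, so $V=W\oplus W^\perp$. The isometries $\bS_1^\perp$, $\bP_{12}$, $\bS_2$ and
$E(v,ru)$ preserve $W$ and are the identity on $W^\perp$. On $W$ we have
$$
Q_{D,n}(x,y,z,\dots,z)=x^2+y^2-\frac{(x+y)^2}n-2z(x+y).
$$
The isotropic lines of $W$ are therefore spanned by $\nu(\infty)=v$ and the vectors
$$
\nu(s)=(s,\,1-s,\,z,\dots,z)^T,\qquad z=s^2-s+\frac1\kappa .
$$
Substitution gives
$$
\bS_1^\perp\nu(s)=\nu(-s),\qquad \bP_{12}\,\nu(s)=\nu(1-s),\qquad
\bS_2\,\nu(s)=\kappa s^2\,\nu\Bigl(\frac1{\kappa s}\Bigr),
$$
and $E(v,ru)\nu(s)=\nu(s+r)$.

Let $r\in R$. By Proposition \ref{line}, some word $g$ in $\bS_1^\perp,\bP_{12},\bS_2$ acts on these
lines in the same way as $E(v,ru)$. Then $g^{-1}E(v,ru)$ fixes every isotropic line of $W$, so it
is $\pm1$ on $W$. It preserves each component of $\{q<0\}$, and $W$ contains the vector $\bo$
with $q(\bo)<0$. So the sign is $+$, and $g=E(v,ru)$. \bsq

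Since $\bS_2^\perp=\bP_{12}\bS_1^\perp\bP_{12}$ sends $\nu(s)$ to $\nu(2-s)$, the same formulas give
\begin{equation}\label{basic}
\bS_2^\perp\bS_1^\perp=E(v,2u).
\end{equation}

\section{Arithmeticity and Presentations}

\subsection{$S$-arithmetic spin groups}

Suppose $n\ge4$. Let $\bG=Spin(V)$, with covering map $\pi:\bG\to SO(V)$. The image
$\pi(\bG(\QQ))$ consists of the isometries of determinant $1$ and trivial spinor norm.
Let $S$ consist of the real place and the primes dividing $d$. A subgroup of $\bG(\QQ)$ is
{\em $S$-arithmetic} if it is commensurable with $\bG(R)$.

Since $N\ge6$, the group $\bG$ is absolutely almost simple and simply connected. It has
$\QQ$-rank one, so it is isotropic at every place. As $d>1$, its $S$-rank is at least
$|S|\ge2$. The following theorems therefore apply to it.

\begin{itemize}
\item[(F1)] (Venkataramana \cite{Ve}, extending Raghunathan \cite{Ra92}.) Let $U^+$ and $U^-$ be the
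unipotent radicals of opposite minimal parabolic $\QQ$-subgroups of $\bG$. For every nonzero
ideal $\mathfrak a$ of $R$, the congruence subgroups $U^+(\mathfrak a)$ and $U^-(\mathfrak a)$
generate an $S$-arithmetic group.
\item[(F2)] (\cite[Chapter 5]{PlR}; Borel and Serre \cite{BS}.) The image under $\pi$ of an
$S$-arithmetic group is commensurable with $Aut(Q_{D,n},R)$, and is finitely presented.
\item[(F3)] (Margulis \cite[Chapter VIII]{Ma}.) A normal subgroup of an $S$-arithmetic subgroup of
$\bG(\QQ)$ either has finite index or lies in the finite center of $\bG$.
\item[(F4)] (The congruence subgroup property.) Every $S$-arithmetic subgroup of $\bG(\QQ)$ contains
the principal congruence subgroup $\bG(\mathfrak a)$ for some nonzero ideal $\mathfrak a$ of $R$.
\end{itemize}

In (F4), the congruence kernel is central by Raghunathan \cite{Ra86}. It is then dual to the
metaplectic kernel, which is trivial because $S$ contains a finite place where $\bG$ is
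isotropic \cite{PR96}. See \cite[Theorems 2 and 3, and \S3.5]{PR08}.

\subsection{Finite index}

\begin{theorem}\label{index}
For every $n\ge2$ the super-Apollonian group $\AS$ has finite index in
$Aut(Q_{D,n},\ZZ[\frac2{n-1}])$.
\end{theorem}

\paragraph{Proof.}
Suppose first that $n\ge4$. By Theorem \ref{trans} we may apply Lemma \ref{spread} to $H=\AH$,
with $\mathcal O=R$ and $\mu=d^2$. Here $\mu\in1+4R$, because either $d$ is odd or $2$ is a unit
of $R$. In particular $\delta(d^4)\in\AH$. By (\ref{delta}), the additive group
$$
\{a\in v^\perp:\ E(v,a)\in\AH\}
$$
is stable under multiplication by $d^{-4}$, so it is an $R$-module. It contains $v$, $u$ and all the
$(d^4-1)(e_j-e_3)$ with $j\geq4$. By Lemma \ref{lattice}(1) it contains $(d^4-1)K_R$. Conjugating
by $\bP_{23}$, we conclude that
\begin{equation}\label{unip}
E(v,a),\ E(w,a)\in\AH\qquad\text{for all }a\in(d^4-1)K_R .
\end{equation}

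The stabilizers in $\bG$ of the lines $\QQ v$ and $\QQ w$ are opposite minimal parabolic
$\QQ$-subgroups. Their unipotent radicals $U^\pm$ are mapped isomorphically by $\pi$ onto the groups
$E(v,\cdot)$ and $E(w,\cdot)$. By (\ref{unip}) there is a nonzero ideal $\mathfrak a$ with
$\pi(U^\pm(\mathfrak a))\subset\AH$. By (F1) and (F2), $\AH$ has finite index in $Aut(Q_{D,n},R)$.
Hence so does $\AS$.

Now let $n=2$ or $3$, so that $R=\ZZ$. Consider the polyhedron in hyperbolic $(n+1)$-space defined by
$B(x,e_i)\le0$ and $B(x,u_i)\le0$ for all $i$. In the projective model on the hyperplane
$\sigma(x)=n$, these inequalities read $0\le x_i\le1$. They define the convex hull of the isotropic
vectors $f_{ij}$, and each of them defines a facet. The polyhedron is thus an ideal rectified
simplex, and has finite volume. After scaling to unit length, the inner products of its normals are
\begin{equation}\label{gram}
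(e_i,e_j):-\frac1m,\qquad (u_i,u_j):-1,\qquad (e_i,u_j):0,\qquad (e_i,u_i):-\sqrt\kappa,
\end{equation}
where $i\ne j$. For $m=1,2$ all its dihedral angles are $\pi/2$ or $\pi/3$. By the Poincar\'e theorem
for Coxeter polyhedra \cite{Vi}, it is a fundamental domain for the reflection group $\AS$. So $\AS$
is a lattice in $O(n+1,1)$, and has finite index in the discrete group $Aut(Q_{D,n},\ZZ)$. \bsq

\subsection{The Coxeter property}

\begin{theorem}\label{cox}
The group $\AS$ is finitely presented for every $n\ge2$.

(1) For $n=2,3$ it is a hyperbolic Coxeter group. Its defining relations are
$$
\bS_i^2=(\bS_i^\perp)^2=(\bS_i\bS_j^\perp)^2=\bI\qquad(i\ne j),
$$
together with $(\bS_i\bS_j)^3=\bI$ for $i\ne j$ when $n=3$.

(2) For $n\ge4$, no finite index subgroup of $\AS$ is isomorphic to a finite index subgroup of a
Coxeter group. Moreover every nontrivial normal subgroup of $\AS$ has finite index.
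\end{theorem}

\paragraph{Remark.} The case $n=2$ is \cite[Theorem 6.1]{G1}. Part (2) gives a negative answer to
the question about $\AS$ in \cite[\S2]{G3}, for every $n\ge4$ and every choice of generators.

\paragraph{Proof.}
Part (1) is the presentation that the Poincar\'e theorem attaches to (\ref{gram}).
Let $n\ge4$. Finite presentation follows from Theorem \ref{index} and (F2). Put
\begin{equation}\label{tilde}
\widetilde\Gamma=\{g\in\bG(\QQ):\ \pi(g)\in\AS\}.
\end{equation}
This is an $S$-arithmetic group, and $\pi(\widetilde\Gamma)$ has finite index in $\AS$.

Suppose a finite index subgroup of $\AS$ maps onto $\ZZ$. Then so does a finite index subgroup of
$\widetilde\Gamma$, and by (F3) the kernel is finite. This makes $\AS$ virtually cyclic, contrary to
(\ref{unip}). On the other hand, every infinite finitely generated Coxeter group has a finite index
subgroup mapping onto $\ZZ$, by Cooper, Long and Reid \cite{CLR} and Gonciulea \cite{Go}.
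This property is a commensurability invariant, as are infiniteness and finite generation.
The first assertion of (2) follows.

By (F3), a normal subgroup of infinite index in $\AS$ is finite. It is then centralized by a finite
index subgroup of $\AS$. By (\ref{unip}), the Zariski closure of that subgroup contains
$\pi(U^+)$ and $\pi(U^-)$, and these generate $SO(V)$. So the normal subgroup lies in
$\{\pm\bI\}$. But $-\bI$ exchanges the components of $\{q<0\}$, and is not in $\AS$. \bsq

\section{Congruence Description of the Super-Apollonian Group}

In this section $n\ge4$.

\begin{defi}{\rm
For an integer $\ell\ge1$ let
$$
\Gamma_n(\ell)=\{g\in O(V):\ \theta(g)=1,\ \ (g-\bI)L_R^*\subset\ell L_R\}.
$$
For a prime $p$ let $G_p(\ell)=\{g\in O(V\otimes\QQ_p):(g-\bI)L_p^*\subset\ell L_p\}$.}
\end{defi}

These are groups. Since $L_R\subset R^N\subset L_R^*$, we have $\Gamma_n(\ell)\subset Aut(Q_{D,n},R)$.
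Recall the divisor $\ell_n=a_nb_n$ of $24$ defined in (\ref{level}). Note that $a_n=1$ exactly when
$2\mid d$, and $b_n=1$ exactly when $3\mid d$.

\begin{theorem}\label{cong}
Let $n\ge4$. Then $\Gamma_n(\ell)\subset\AS$ if and only if $\ell_n$ divides $\ell$.
In particular $\Gamma_n(24)\subset\AS$.
\end{theorem}

We prove the two directions in \S6.1 and \S6.2. First we record the resulting description of the group.

\begin{cor}\label{member}
Let $n\ge4$. A matrix $\bU\in Aut(Q_{D,n},R)$ belongs to $\AS$ if and only if the following hold.

(i) $\bU$ preserves $L_R$, and its action on the finite group $L_R^*/\ell_nL_R$ lies in the group
generated by the actions of the $\bS_i$ and $\bS_i^\perp$. In particular $\bU$ acts on $L_R^*/L_R$ as a
sign $\epsilon$.

(ii) $\theta(\bU)=1$ if $\epsilon=+1$, and $\theta(\bU)=2n(n-1)$ if $\epsilon=-1$.

\noindent When $n\equiv1\pmod{12}$, condition (i) says only that the column sums of $\bU$ are all
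congruent modulo $nR$ to the same sign $\epsilon$.
\end{cor}

\paragraph{Proof.}
The group $L_R^*/L_R$ has an element of order $n\ge4$, so $\epsilon$ is well defined. The generators
satisfy (i) and (ii), by Lemma \ref{lattice}(3) and (\ref{products}). Hence so do all elements of
$\AS$. Conversely, suppose $\bU$ satisfies (i) and (ii). Choose $g\in\AS$ with the same action on
$L_R^*/\ell_nL_R$. Then $\theta(g)=\theta(\bU)$, so $g^{-1}\bU\in\Gamma_n(\ell_n)\subset\AS$.
If $n\equiv1\pmod{12}$, then $\ell_n=1$ and $L_R^*=R^N$, and $\sigma$ identifies $L_R^*/L_R$ with
$R/nR$. \bsq

\subsection{The level divides $\ell_n$}

Let $C$ be the closure of the group $\widetilde\Gamma$ of (\ref{tilde}) in the compact group
$$
\prod_{p\nmid d}\{g\in\bG(\QQ_p):\ \pi(g)L_p=L_p\}.
$$
By (F4), an element of $\bG(\QQ)$ whose diagonal image lies in $C$ belongs to $\widetilde\Gamma$.
For $p\nmid d$ let $C_p$ consist of the elements of $C$ that are trivial at all primes other than $p$,
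and put $H_p=\pi(C_p)$. Since $C$ is closed, it contains $\prod_pC_p$. The permutation matrices act on
$\bG$ and preserve $\widetilde\Gamma$. So they preserve $C_p$ and normalize the closed group $H_p$.

By (\ref{basic}), $\widetilde\Gamma$ contains $\varphi(X(2t))$ and $\varphi(Y(2t))$ for $t\in\ZZ$. Now
$\ZZ$ is dense in $\prod_{p\nmid d}\ZZ_p$, so $C_p$ contains these elements for all $t\in\ZZ_p$.
In particular Lemma \ref{local} of Appendix A applies to $H_p$. For odd $p$ these elements generate
$\varphi(SL(2,\ZZ_p))$, so $-1\in C_p$. If $2\nmid d$, then $-1\in C_2$ as well, because $C$ contains
the diagonal element $-1$. Thus each $C_p$ is the full preimage of $H_p$, and we have shown:

\begin{itemize}
\item[($*$)] If $g\in SO(V)$ has trivial spinor norm and $g\in H_p$ for all $p\nmid d$, then $g\in\AS$.
\end{itemize}

We claim that $H_p$ contains the following elements, for $p\nmid d$.

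\begin{itemize}
\item[(a)] If $p\ge5$, all elements of $G_p(1)$ of determinant $1$ and trivial spinor norm.
\item[(b)] If $p=3$, all elements of $G_3(3)$.
\item[(c)] If $p=2$, all elements of $G_2(a_n)$ of trivial spinor norm.
\end{itemize}

Parts (1) and (2) of Lemma \ref{local} give (a), (b), and the case $a_n=8$ of (c). It remains to treat
$a_n=2^j$ with $j\in\{1,2\}$. Then $n\equiv3\pmod4$, so $L_2=\ZZ_2^N$, and $\kappa$ and $2/m$ are
$2$-adic units. Put
$$
\alpha=\bS_1e_2=e_2+\tfrac2me_1,\qquad\beta=e_3,\qquad
\gamma=(r_\alpha r_\beta)^2=(\bS_1\bS_2\bS_1\bS_3)^2 .
$$
Here $q(\alpha)=q(\beta)=1/\kappa$, and $B(\alpha,\beta)=-(n+1)/(mn)$ has $2$-adic valuation $j$.
Write $\alpha\wedge\beta$ for the map $x\mapsto B(x,\alpha)\beta-B(x,\beta)\alpha$. Then
\begin{equation}\label{gamma}
\gamma-\bI=(r_\alpha r_\beta-r_\beta r_\alpha)\,r_\alpha r_\beta
=\frac{4n(n+1)}{m^3}\,(\alpha\wedge\beta)\,r_\alpha r_\beta .
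\end{equation}
The scalar has $2$-adic valuation $j$, and both reflections fix $\alpha$ and $\beta$ modulo $2L_2$.
Hence $\gamma\in G_2(2^j)$, and its symbol, as defined in Appendix A, is $(e_1+e_2)\wedge e_3$.

We next show that an odd power of $\gamma$ lies in $H_2$. We have $\gamma\in\Gamma_n(1)$ and
$\det\gamma=1$, so $\gamma\in H_p$ for all $p\ge5$ not dividing $d$, by (a). Suppose $3\nmid d$.
If $3\mid n+1$, then $L_3=L_3^*=\ZZ_3^N$, and $\gamma\in G_3(3)$ by (\ref{gamma}). If $3\mid n$, then
$(\gamma-\bI)L_3^*\subset L_3$, and $(\gamma-\bI)L_3\subset3L_3^*$ by (\ref{Sminus}). So $\gamma$ is
unipotent on $L_3^*/3L_3^*$, and $\gamma^{3^k}$ tends $3$-adically to $\bI$. In all cases, therefore,
some $\gamma'=\gamma^{3^k}$ lies in $H_p$ for every odd $p\nmid d$. A lift of $\gamma'$ to
$\widetilde\Gamma$ lies in $C$ and has its odd components in the groups $C_p$. Its component at $2$ thus
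lies in $C_2$, and $\gamma'\in H_2$. As $\gamma'$ has the same symbol as $\gamma$,
Lemma \ref{local}(3) gives (c).

Now let $g\in\Gamma_n(\ell_n)$. If $\ell_n>1$, then (b) or (c) puts $g$ in some $H_p$, so $\det g=1$. If
$\ell_n=1$, then $\bS_1^\perp\in\Gamma_n(\ell_n)\cap\AS$, and multiplying by it if necessary we may assume
$\det g=1$. By (a)--(c) and ($*$), we get $g\in\AS$. \bsq

\subsection{The level is a multiple of $\ell_n$}

Suppose $\Gamma_n(\ell)\subset\AS$. Then $E(v,\ell(e_3-e_4))\in\AS$. So the $\AS$-orbit of $x=e_1-e_5$
contains
$$
y=x-\ell(e_3-e_4)+\ell^2v=(1,\ 0,\ \ell^2-\ell,\ \ell^2+\ell,\ \ell^2-1,\ \ell^2,\dots,\ell^2)^T .
$$
We exhibit congruence properties shared by all vectors $z$ in this orbit, and test them on $y$.
Recall that $\bS_i^\perp z=z+2z_i\bo-4z_ie_i$, so that $\bS_i^\perp$ increases $\sigma(z)$ by $2nz_i$.

\paragraph{The factor $a_n$ for even $n$.}
Consider the following property: $z_1$ and $z_5$ are odd, the other coordinates are even and
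mutually congruent modulo $8$, and $4\mid\sigma(z)$. It holds for $x$ and is preserved by each
$\bS_i^\perp$. The reflection $\bS_i$ changes $z_i$ by $-\frac2m(nz_i-\sigma(z))$. This is a multiple of
$4$, and is a multiple of $8$ when $z_i$ is even. So $\bS_i$ preserves the property too. Comparing $y_3$
and $y_6$ gives $8\mid\ell$.

\paragraph{The factor $a_n$ for odd $n$.}
We may assume $n\equiv3\pmod4$. Adjoin a coordinate $z_0=-\sigma(z)$. Modulo $a_n$ we have
$2/m\equiv-1$ and $n\equiv-1$. Hence, modulo $a_n$, the reflection $\bS_i$ exchanges $z_0$ and $z_i$,
while $\bS_i^\perp$ adds $2z_i$ to $z_0$. The generators therefore preserve the following property:
exactly two of $z_0,\dots,z_N$ are odd, and the others are mutually congruent modulo $a_n$.
If $\ell$ were odd, then $y_1,y_6,y_7$ would all be odd. So $\ell$ is even, and comparing $y_3$ and $y_6$
gives $a_n\mid\ell$.

\paragraph{The factor $b_n$.}
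We may assume $3\nmid d$, so that $N\ge7$. We work in $R^N/3R^N$, and let $i,j,k$ denote distinct
indices. Let $\Phi_0$ consist of the vectors $\pm u_i$ and $e_i-e_j$. Let $\Phi$ consist of these together
with the $\pm e_i$ and $\pm\bo$. Modulo $3$ the reflection $\bS_i^\perp$ acts by
$$
u_i\leftrightarrow-u_i,\qquad u_j\leftrightarrow e_j-e_i,\qquad e_i\leftrightarrow-\bo,
$$
and it fixes $e_j$ and $e_j-e_k$. So it preserves both $\Phi_0$ and $\Phi$.

If $3\mid n$, then $\bS_iz\equiv z$ for $z\in L_R$ by (\ref{Sminus}), and the orbit of $x$ reduces into
$\Phi_0$. If $n\equiv2\pmod3$, then $\bS_i$ replaces $z_i$ by $-\sigma(z)$. It thus acts by
$$
e_i\leftrightarrow-e_i,\qquad e_j\leftrightarrow e_j-e_i,\qquad u_i\leftrightarrow\bo,
$$
and fixes $u_j$ and $e_j-e_k$. So the orbit reduces into $\Phi$.

Every vector of $\Phi$ has at least $N-2\geq 5$ equal coordinates. If $3\nmid\ell$, then modulo $3$ the vector
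$y$ has three coordinates $0$, one coordinate $2$, and $N-4$ coordinates $1$. It is then not in $\Phi$.
So $3\mid\ell$. This completes the proof of Theorem \ref{cong}. \bsq

\section{Appendix A. Generation of $p$-adic Orthogonal Groups}

This appendix proves the local statement used in \S6.1. The methods are classical: successive
approximation, and reduction by Eichler transformations and reflections.

Let $j\ge1$, and write $g\in G_p(p^j)$ as $g=\bI+p^jZ$ with $Z\in{\rm Hom}(L_p^*,L_p)$. We call the class
of $Z$ modulo $p\,{\rm Hom}(L_p^*,L_p)$ the {\em symbol} of $g$ at level $p^j$. The symbol is a
homomorphism on $G_p(p^j)$ with kernel $G_p(p^{j+1})$. For $x\in L_p^*$, the equation $q(gx)=q(x)$ gives
$$
B(Zx,x)=-p^jq(Zx)\equiv0\pmod p,
$$
because $L$ is even. So every symbol is an alternating form on $L_p^*/pL_p^*$, that is, an element of
$\bigwedge^2(L_p/pL_p)$. Here $a\wedge b$ corresponds to the map $x\mapsto B(x,a)b-B(x,b)a$.
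At level $p^j$, the symbol of $E(v,p^ja)$ is $v\wedge a$ for $a\in L_p\cap v^\perp$, and the symbol of
$\delta(1+p^j)$ is $v\wedge w$.

\begin{lemma}\label{local}
Let $n\ge4$. Let $H$ be a closed subgroup of $SO(L_p)$ that is normalized by the permutation matrices and
contains $E(v,tu)$ for all $t\in2\ZZ_p$.

(1) If $p=2$ then $H\supset G_2(8)$. If $p=3$ then $H\supset G_3(3)$.

(2) If $p\ge5$ then $H$ contains every element of $G_p(1)$ of determinant $1$ and trivial spinor norm.

(3) Let $p=2$, let $n$ be odd, and let $j\in\{1,2\}$. If $H$ contains an element of $G_2(2^j)$ with symbol
$(e_1+e_2)\wedge e_3$, then $H$ contains every element of $G_2(2^j)$ of trivial spinor norm.
\end{lemma}

\paragraph{Proof.}
For any unit $\mu$, one of $\pm\mu$ lies in $1+4\ZZ_p$. So Lemma \ref{spread} gives $\delta(\lambda)\in H$
for every square unit $\lambda$. Apply the same lemma with $\mu=-3$ if $p=2$, and with $\mu=2$ if $p$ is odd.
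Since $H$ is closed, Lemma \ref{lattice}(1) gives
\begin{equation}\label{24}
E(v,a)\in H\qquad\text{for all }a\in24\,(L_p\cap v^\perp).
\end{equation}

(1) Let $j\ge3$ if $p=2$, and $j\ge1$ if $p=3$. Then $1+p^j$ is a square. The symbols of
$H\cap G_p(p^j)$ therefore include $v\wedge w$, as well as $v\wedge a$ for all $a\in L_p\cap v^\perp$.
So they include $v\wedge L_p$. By permuting coordinates they include every $f_{ik}\wedge L_p$, and hence
all of $\bigwedge^2(L_p/pL_p)$. Thus $G_p(p^j)\subset H\,G_p(p^{j+1})$ for all such $j$. As $H$ is closed,
(1) follows.

\medskip
(2) By (\ref{24}) and conjugation by $\bP_{23}$, the group $H$ contains $E(v,a)$ and $E(w,a)$ for all
$a\in K_p$. These lie in $G_p(1)$ and have determinant $1$ and trivial spinor norm. Let $g$ be as in (2).
We may multiply it on the left by any of them.

Write $gv=\xi v+\eta w+k$ with $k\in K_p$, so that $q(k)=\xi\eta$. We first use (\ref{action}) to make
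$\xi$ a unit. If $\eta$ is a unit, apply $E(v,k/\eta-u)$. This replaces $k$ by $\eta u$, and hence $\xi$ by
$\eta$. If neither $\xi$ nor $\eta$ is a unit, then $B(gv,gw)=-1$ shows that $B(k,a)$ is a unit for some
$a\in K_p$, and we apply $E(v,a)$. Once $\xi$ is a unit, $E(w,k/\xi)$ takes $gv$ to $\xi v$. The coefficient
of $w$ in $gw$ is then $\xi^{-1}$, and a suitable $E(v,a)$ takes $gw$ to $\xi^{-1}w$. So we may assume that
$g$ preserves $K_p$.

Choose an orthogonal basis $k_1,\dots,k_n$ of $K_p$. The group $K_p^*/K_p=L_p^*/L_p$ is cyclic, so we may
assume that $q(k_i)$ is a unit for $i<n$. Suppose that $g$ fixes $k_1,\dots,k_{i-1}$ and that $q(k_i)$ is a
unit. The vectors $a_\pm=gk_i\pm k_i$ satisfy $q(a_+)+q(a_-)=4q(k_i)$, so $q(a_-)$ or $q(a_+)$ is a unit.
Accordingly $r_{a_-}$ or $r_{k_i}r_{a_+}$ takes $gk_i$ to $k_i$ and fixes $k_1,\dots,k_{i-1}$. These
reflections are induced on $K_p$ by the elements $\omega(a)$ of (\ref{weyl}). By induction we may assume
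that $g$ fixes each $k_i$ for which $q(k_i)$ is a unit. If $q(k_n)$ is not a unit, then $gk_n=\pm k_n$. The
sign is $+$, because $g$ acts trivially on $K_p^*/K_p$, which then has odd order greater than $1$.

Now $g$ is the identity on $K_p$ and has determinant $1$. So $g=\delta(\lambda)$ for a unit $\lambda$. By
(\ref{delta}), $\lambda$ is a square, and $g\in H$.

\medskip
(3) Here $L_2=\ZZ_2^N$. The rule $a\wedge b\mapsto B(a,b)\bmod2$ defines a linear functional on
$\bigwedge^2(L_2/2L_2)$. It takes the value $1$ on $v\wedge w$ and on every basis vector $e_i\wedge e_k$. Its
kernel $\Omega$ thus consists of the sums of an even number of basis vectors. Any two basis vectors are
joined by a chain in which neighbors share an index. Hence $\Omega$ is spanned by the images of
$(e_1+e_2)\wedge e_3$ under permutations, and the symbols of $H\cap G_2(2^j)$ include $\Omega$.

If $j=1$, write the given element as $\bI+2Z$. Its square is $\bI+4(Z+Z^2)$. All inner products among
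$e_1+e_2$ and $e_3$ are even, so $Z^2L_2^*\subset2L_2$. The square therefore has the same symbol at level $4$.
So in both cases the symbols of $H\cap G_2(4)$ include $\Omega$.

The symbol $v\wedge w$ spans a complement to $\Omega$. It is realized by $\delta(3)$ at level $2$ and by
$\delta(5)$ at level $4$. Using (1), we can therefore write any $g\in G_2(2^j)$ as $g=h\,\delta(\lambda)$ with
$h\in H$ and $\lambda\in\{1,3,5,15\}$. It remains to compare spinor norms. If $\theta(h)$ is trivial, then
$\theta(g)=\lambda$, and $1$ is the only one of these four numbers that is a square in $\QQ_2$. So $g\in H$
whenever $\theta(g)$ is trivial.

We can always choose $h$ with trivial spinor norm. Indeed, the proof of (1) shows that $G_2(8)$ is
topologically generated by elements of trivial spinor norm, so $\theta$ is trivial on it. Moreover
$$
(e_1+e_2)\wedge e_3=(e_1+e_4)\wedge e_3+(e_2+e_4)\wedge e_3\quad\text{modulo }2 .
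$$
So the given element may be replaced by a product of two of its conjugates, which has the same symbol and
trivial spinor norm. The element $h$ above is then a product of conjugates of this element and elements
of $G_2(8)$. \bsq

\end{document}
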